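\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}

\title[Rigidity of nodal quartic 3-folds]{Birational rigidity of $\Q$-factorial nodal quartic 3-folds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14E07; Secondary 14J30, 14E30}
\keywords{Quartic 3-folds, birational rigidity, maximal singularities}

\begin{document}

\begin{abstract}
We give a short proof of Mella's theorem that a $\Q$-factorial complex quartic 3-fold with ordinary double points is birationally rigid. One lemma on quadratic field extensions does all the untwisting, and the other curves are excluded by elementary intersection theory. The proof also fills a gap in the original one: a conic through five nodes can be a non-canonical centre, and it has an involution of its own.
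\end{abstract}
\maketitle

\section*{Introduction}

The Minimal Model Program turns a uniruled 3-fold into a Mori fibre space, and usually there are many possible outcomes. This paper concerns a case in which there is only one. We work over $\C$. Fano 3-folds are terminal, $\Q$-factorial and of Picard rank one, and a \emph{node} is an ordinary double point.

\begin{dfn}
A Fano 3-fold $X$ is \emph{birationally rigid} if, for every Mori fibre space $V\to T$ with $V$ birational to $X$, the base $T$ is a point and $V\cong X$.
\end{dfn}

Rigidity was proved for smooth quartics by Iskovskikh and Manin \cite{IM}, and for a general quartic with one node by Pukhlikov \cite{Pu1}. It fails for some nodal quartics: the general determinantal quartic is rational. Mella \cite[Theorems 2 and 7]{Me} identified the right hypothesis.

\begin{thm}\label{th:main}
Let $X\subset\P^4$ be a $\Q$-factorial quartic whose only singularities are nodes. Then $X$ is birationally rigid. In particular $X$ is not birational to a conic bundle, to a fibration in rational surfaces, or to any other Fano 3-fold, and it is not rational.
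\end{thm}

The proof in \cite{Me} uses the Sarkisov program, Tziolas' description of terminal extractions of curves through singular points, and the Different. Shramov \cite{Sh} added an analysis of the Eckardt points and lines, whose involutions are biregular, and computed how the involutions change degrees and multiplicities. None of this is needed here. We extract no curve and construct no link. Instead, a norm argument in the coordinate ring of $X$ shows that the degree of a linear system drops (Lemma \ref{le:untwist}), and this argument has no exceptional cases. From the theory of rigidity we quote only three standard facts, listed in Section 1, on which the earlier proof also relies. We do not treat the variant over non-closed fields \cite[Theorem 5]{Me}.

\begin{rem}
Our list of centres has one more entry than the list in \cite{Me}, which is also used in \cite{Sh}. A plane may be tangent to $X$ along a conic through five nodes. Such a conic is excluded in \cite{Me}, but Example \ref{ex:conic} shows that it can be a non-canonical centre. We untwist it by an involution that we have not found in the literature.
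\end{rem}

\begin{rem}
Several ideas are borrowed. The involutions of nodes and lines are those of \cite{Pu1,Me,Sh}, and our form $u$ for a line with one node is modelled on the elliptic involutions of \cite{CPR,CM}. Lemma \ref{le:untwist} is an algebraic counterpart of the principle that an anticanonical double cover either gives a link or excludes the centre \cite[Lemma 3.2]{Ok}. Lemma \ref{le:residual} is a variant of Pukhlikov's cone argument \cite[Chapter 2]{Pu2}. Testing a twisted cubic on a quadric section is classical \cite{IM,Pu1}, and the special role of seven nodes was noticed in \cite{Me}. Case 3.3 below follows the strategy of \cite{CM,Me}, with the local picture at a node taken from \cite[\S4]{Sh}.
\end{rem}

\section{Maximal centres and untwisting}

Let $X=(F=0)$ be as in Theorem \ref{th:main}, and let $H=-K_X$ be the hyperplane class. The local class group of a node is torsion free, so $X$ is factorial, and $\Cl X=\Z H$ by the Lefschetz theorem. Thus a mobile linear system $\M$ lies in $|nH|$ for some $n\geq1$, its \emph{degree}. It has only finitely many base curves. We prove Theorem \ref{th:main} in the following form.

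\begin{thm}\label{th:drop}
If $\M$ is mobile of degree $n$ and $(X,\frac1n\M)$ is not canonical, then some birational involution of $X$ takes $\M$ to a system of smaller degree.
\end{thm}

Here are the three quoted facts. Throughout, $D,D'$ are general members of $\M$.
\begin{itemize}
\item[(F1)] \emph{Noether--Fano} \cite[Theorem 4.2]{Co1}. Let $V\to T$ be a Mori fibre space. Fix a very ample system $|-kK_V+L|$, with $k>0$ and $L$ the pull-back of an ample divisor on $T$. Let $\M$ be its transform under a birational map $\chi\colon X\dashrightarrow V$. If $(X,\frac1n\M)$ is canonical, then $\chi$ is an isomorphism.
\item[(F2)] \cite[Chapter 2, Theorem 2.1]{Pu2}. If a smooth point $p$ is a non-canonical centre of $(X,\frac1n\M)$, then $\mult_p(D\cdot D')>4n^2$.
\item[(F3)] \cite[Theorem 3.10]{Co2}. If a node is an isolated non-canonical centre, then $\M$ has order greater than $n$ along the exceptional quadric of its blow-up.
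\end{itemize}

Theorem \ref{th:drop} implies Theorem \ref{th:main}: choose $\chi$ in (F1) so that $n$ is minimal. The statement on fibrations follows, because a relative minimal model program turns a fibration in rational curves or surfaces into a Mori fibre space with $\dim T>0$.

\begin{dfn}
Let $Z\subset X$ be a node or an irreducible curve. Let $m=\mult_Z\M$ be the largest integer such that the equation of $D$ lies in the $m$-th power of the maximal ideal of $\mathcal O_{X,Z}$. We call $Z$ \emph{maximal} if $m>n$.
\end{dfn}

For a node, $m$ is the order in (F3). A curve that is a non-canonical centre is maximal, since $X$ is smooth at its generic point. A smooth point is never a non-canonical centre, by (F2) and $\deg(D\cdot D')=4n^2$. So under the hypothesis of Theorem \ref{th:drop} there is a maximal node or a maximal curve.

Let $R$ be the homogeneous coordinate ring of $X$, a normal domain, and let $K=\Frac R$. Suppose that $A\subset R$ is generated by four forms and that $[K:\Frac A]=2$. Then $A$ is a polynomial ring. Its integral closure $B$ in $K$ is contained in $R$, and it is the intersection of the rings of the valuations $v$ attached to its height one primes. For each such $v$, the ideal $\{f\in A: v(f)>0\}$ has height one, so it is generated by an irreducible polynomial $\theta_v$.

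We call $v$ a \emph{pole} if it is negative on one of the five coordinates. In that case let $y$ be a coordinate of least value. Then $v\geq0$ on the ring of the chart $X\cap(y\neq0)$. The functions of positive value define a point of this chart, not necessarily closed, called the \emph{centre} of $v$.

\begin{lem}\label{le:untwist}
Let $Z$ be a maximal node or a smooth maximal curve. Let $A$ be as above, with its four generators vanishing on $Z$. Assume that for every pole $v$:
\begin{itemize}
\item[(a)] $v\geq -v(y)$ on the ideal of $Z$ in the chart $y\ne0$;
\item[(b)] if $Z$ is a curve, the centre of $v$ is not a node.
\end{itemize}
Then the Galois involution $\tau$ of $K$ over $\Frac A$ induces a birational involution of $X$ that lowers the degree of $\M$.
\end{lem}

\begin{proof}
The action of $\C^*$ on $K$ preserves $\Frac A$, so it commutes with $\tau$. Hence $\tau$ preserves degrees and acts on $\C(X)$.

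Let $W\subset R_n$ be the space of forms defining $\M$, and let $G\in W$. The centre of a pole $v$ lies on $Z$ by (a), and there $G/y^n\in I_Z^m$. For a curve this holds because $X$ and $Z$ are both smooth at the centre, by (b). Therefore
\[
v(G)\geq nv(y)-mv(y)>0 .
\]
The valuations that are not poles are non-negative on $R$. So $G\in B$, and hence $\tau G\in B$ is again a form of degree $n$ on $X$.

Some pole $v$ exists. Otherwise $R=B$ would be finite over $A$, whereas the generators of $A$ have a common zero on $X$. The norm $G\cdot\tau G\in A$ has positive value, so it is divisible by $\theta_v$, for every $G\in W$. In particular $\theta_v$ is a form of positive degree, and it vanishes on a prime divisor of $X$. A general $G$ does not vanish on this divisor, so $\tau G$ does. Thus the system defined by $\tau W\subset R_n$ has a fixed component. Its mobile part, which is the transform of $\M$, has degree less than $n$.
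\end{proof}

\begin{dfn}
A smooth conic $\Gamma\subset X$ spanning a plane $\Pi$ is \emph{special} if $X\cdot\Pi=2\Gamma$ and distinct smooth points of $X$ on $\Gamma$ have distinct tangent hyperplanes.
\end{dfn}

\begin{lem}\label{le:rings}
A ring $A$ as in Lemma \ref{le:untwist} exists if $Z$ is a node, a line containing exactly one or two nodes, or a special conic.
\end{lem}

\begin{proof}
In each case the coordinates $x_i$ cut out the linear span of $Z$ and are among the generators of $A$. So (a) is automatic for a node or a line.

\smallskip\noindent\textsc{A node.}
Take $A=\C[x_1,\dots,x_4]$. The form $F$ has degree two in the remaining coordinate.

\smallskip\noindent\textsc{A line.}
Use coordinates $y_0,y_1,x_1,x_2,x_3$, with a node at $p=(1:0:0:0:0)$. Then $F$ has degree two in $y_0$, with leading coefficient $ay_1+q$, where $a,q\in\C[x]$. This quadric has rank four, so $a$ and $q$ are non-zero and coprime. We shall take $A=\C[x_1,x_2,x_3,u]$ for a suitable form $u$.

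Let dots stand for an $A$-linear combination of $y_0y_1,y_1^2,y_0,y_1,1$. A pole $v$ centred at $p$ has $v(y_0)<\min(0,v(y_1))$. So a relation $cy_0^2+\cdots=0$ in $R$, with $c\in A$, forces $\theta_v\mid c$. To prove (b) at $p$ it suffices to find one such relation with $c$ a power of $a$, and one with $c$ a power of $q$.

Suppose there are two nodes, and put the second at $(0:1:0:0:0)$. The part of $F$ that is cubic in $y_0,y_1$ is $uy_0y_1$, where $u=ay_0+by_1$ and $b\in\C[x]$ is non-zero. The two relations are
\[
y_0(ay_0+by_1-u)=ay_0^2+\cdots=0,\qquad F=qy_0^2+\cdots=0,
\]
and the second node is symmetric to the first. The substitution $y_0=(u-by_1)/a$ makes $F$ quadratic in $y_1$, so $[K:\Frac A]=2$.

Suppose $p$ is the only node. Write $F=f_0+y_1f_1+y_1^2f_2$, where $f_0=qy_0^2+\cdots$ and $f_1=ay_0^2+\cdots$ do not involve $y_1$, and $f_2$ has degree at most one in $y_0,y_1$. Define $u$ by the first of the following formulas; the second then follows from $F=0$:
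\begin{align*}
u&=a(f_1+y_1f_2)-qf_2=a^2y_0^2+\cdots,\\
y_1^2u&=qf_0+y_1(qf_1-af_0)=q^2y_0^2+\cdots .
\end{align*}
These are the two relations. To compute $[K:\Frac A]$, view $K$ as the function field of the cubic curve $F=0$ in the $(y_0,y_1)$-plane over $\C(x)$. Both middle expressions have degree two in $y_0,y_1$. So $u$ is regular on the projective cubic, except at the point at infinity $(y_0:y_1)=(1:0)$. There the cubic is smooth and transversal to the line at infinity, since $a\neq0$. Hence $y_0$ has order $-1$ at this point, $y_1$ is regular, and $u$ has order $-2$. Thus $[K:\C(x,u)]=2$.

\smallskip\noindent\textsc{A special conic.}
The tangent hyperplanes along $Z$ contain its plane $\Pi$, and they define an isomorphism from $Z$ to the pencil of hyperplanes through $\Pi$. So we can choose coordinates $y_0,y_1,y_2,x_1,x_2$ in which $Z=\{(s^2:st:t^2:0:0)\}$, with tangent hyperplanes $sx_1+tx_2=0$. Put
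\[
g=y_0y_2-y_1^2,\quad u_1=x_1y_0+x_2y_1,\quad u_2=x_1y_1+x_2y_2,\quad A=\C[x_1,x_2,u_1,u_2].
\]
Along $Z$, the part of $F$ that is linear in $x$ equals $\delta(s,t)(sx_1+tx_2)$ for a quintic $\delta$, while $u_1$ and $u_2$ become $s(sx_1+tx_2)$ and $t(sx_1+tx_2)$. So this part lies in the ideal $(u_1,u_2,x_1g,x_2g)$. Since $x_1g=y_2u_1-y_1u_2$ and $x_2g=y_0u_2-y_1u_1$, we have, after scaling $F$,
\begin{equation}\label{eq:conic}
F=g^2+u_1P_1+u_2P_2+x_1^2P_3+x_1x_2P_4+x_2^2P_5
\end{equation}
for some quadratic forms $P_i$. Eliminate $y_0,y_1$ by means of the identities
\begin{equation}\label{eq:elim}
\begin{gathered}
x_1y_1=u_2-x_2y_2,\qquad x_1^2y_0=x_1u_1-x_2u_2+x_2^2y_2,\\
x_1^2g=(x_1u_1+x_2u_2)y_2-u_2^2 .
\end{gathered}
\end{equation}
The result is
\begin{equation}\label{eq:quad}
x_1^4F=\alpha y_2^2+\beta y_2+\gamma,\qquad \alpha,\beta,\gamma\in\C[x_1,x_2,u_1,u_2],
\end{equation}
where $\alpha$ is $(x_1u_1+x_2u_2)^2$ plus terms of lower degree in $u_1,u_2$. Hence $[K:\Frac A]=2$, and no linear form in $x_1,x_2$ divides $\alpha$ in $A$.

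Let $v$ be a pole. As $\theta_v$ cannot divide both $x_1$ and $x_2$, we may assume by symmetry that $v(x_1)=0$. By \eqref{eq:elim}, the coordinate $y_2$ has least value and $v(g)\geq v(y_2)$. The ideal of $Z$ is generated by $x_1/y_2$, $x_2/y_2$ and $g/y_2^2$, so (a) holds. By \eqref{eq:quad}, $\theta_v$ divides $\alpha$. If the centre of $v$ were a closed point, then $v(y_1/y_2-\lambda)>0$ for some $\lambda\in\C$. The first identity in \eqref{eq:elim} would give $v(x_2+\lambda x_1)>0$, so $x_2+\lambda x_1$ would divide $\alpha$. This proves (b).
\end{proof}

By Lemmas \ref{le:untwist} and \ref{le:rings}, Theorem \ref{th:drop} follows from the next statement, which is proved in Section 2.

\begin{thm}\label{th:centres}
A maximal curve is a line containing exactly one or two nodes, or a special conic.
\end{thm}

\section{Exclusion}

Let $\Gamma$ be a maximal curve, so that $m=\mult_\Gamma\M>n$, and let $N$ be the number of nodes on $\Gamma$. We use the following lemma to produce infinitely many base curves.

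\begin{lem}\label{le:residual}
Suppose that $\Gamma$ is smooth and is the scheme-theoretic section of a surface $\Sigma\subset\P^4$ by a hyperplane $h=0$.
\begin{itemize}
\item[(i)] An irreducible curve $C\neq\Gamma$ in $X\cap\Sigma$ that misses the nodes on $\Gamma$ is a base curve of $\M$.
\item[(ii)] Such a curve exists if $N>0$, the surface $\Sigma$ is tangent to $X$ at the general point of $\Gamma$, and at no node on $\Gamma$ does the tangent plane of $\Sigma$ lie in the tangent cone of $X$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every zero of $h$ on $C$ is a smooth point of $X$ on $\Gamma$. There the equation of $D$ lies in $I_\Gamma^m$, so its restriction to $C$ is divisible by $h^m$. If $C\not\subset D$, this gives $n\deg C\geq m\deg C$, which is false.

(ii) Since $\Gamma$ is smooth, $\Sigma$ is smooth along $\Gamma$, and near $\Gamma$ we have $F|_\Sigma=h^2f$. At a node $F|_\Sigma$ has multiplicity exactly two, so $f$ is a unit there. Hence $X\cdot\Sigma-2\Gamma$ is an effective cycle of degree $2\deg\Gamma$ that misses the nodes on $\Gamma$.
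\end{proof}

The last condition in (ii) rules out only two planes at each node, because a quadric cone of rank four contains just two planes through a given generator.

\begin{proof}[Proof of Theorem \ref{th:centres}]
We bound the degree of $\Gamma$, and then treat space curves and plane curves in turn.

\medskip\noindent\textsc{Step 1: the degree.}
From $4n^2=\deg(D\cdot D')\geq m^2\deg\Gamma$ we get $\deg\Gamma\leq3$. So $\Gamma$ is a twisted cubic or a plane curve.

\medskip\noindent\textsc{Step 2: twisted cubics.}

\smallskip\noindent\textsc{Case 2.1: $N\leq6$.}
Let $S$ be the section of $X$ by a general quadric through $\Gamma$. Quadrics cut out $\Gamma$ as a scheme, so $S$ is smooth away from $\Gamma$ and contains no other base curve of $\M$. It is also smooth at the smooth points of $X$ on $\Gamma$, since a singularity at a given one imposes two conditions. At a node on $\Gamma$, the tangent hyperplane of the quadric is a general one through the tangent line of $\Gamma$, so $S$ has an $A_1$ point. As $K_S=H|_S$, the curve $\Gamma$ has self-intersection $-5$ on the minimal resolution, and $\Gamma^2=-5+N/2$ on $S$. The mobile part of $\M|_S$ has class $nH-c\Gamma$ with $c\geq m>n$. This gives the contradiction
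\[
0\leq(nH-c\Gamma)^2=8n^2-6nc-(5-N/2)c^2\leq 8n^2-6nc-2c^2<0 .
\]

\smallskip\noindent\textsc{Case 2.2: $N\geq7$.}
Take coordinates $y_0,\dots,y_3,x$ in which $\Gamma$ is parametrized by $(1:t:t^2:t^3:0)$. On $\Gamma$ the partial derivatives of $F$ are binary forms of degree nine with seven common zeros. So the tangent hyperplane of $X$ at the point $t$ is
\[
\textstyle\sum_i\varphi_i(t)y_i+\psi(t)x=0,\qquad \deg\varphi_i,\ \deg\psi\leq2 .
\]
It contains the tangent line of $\Gamma$, so $\sum_i\varphi_i(t)z^i=(z-t)^2\ell(z)$. By comparing degrees, $\ell$ is independent of $t$ and has degree at most one in $z$.

If $\ell=0$, the section of $X$ by $x=0$ is singular along $\Gamma$. Intersecting it with $D$ gives $4n\geq6m$, which is false. So $\ell\neq0$. After a projective change of the parameter, and the corresponding change of the $y_i$, we may assume that $\ell=z$ and that the point $t=\infty$ is not a node. Adding multiples of $x$ to $y_1,y_2,y_3$ removes $\psi$, and the tangent hyperplane becomes
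\begin{equation}\label{eq:tangent}
t^2y_1-2ty_2+y_3=0 .
\end{equation}
For $\mu\in\C^*$ consider the cubic scroll
\[
\Sigma_\mu:\quad\operatorname{rank}\begin{pmatrix}y_0&y_1&y_2+\mu x\\ y_1&y_2-\mu x&y_3\end{pmatrix}\leq1 ,
\]
whose section by $x=0$ is $\Gamma$. In the chart $y_0=1$ it is parametrized by
\[
(y_1,y_2,y_3,x)=(t,\ t^2+\mu x,\ t^3+2\mu tx,\ x).
\]
Its tangent plane at the point $t$ of $\Gamma$ is spanned by the tangent line of $\Gamma$ and the vector $(0,\mu,2\mu t,1)$. This plane lies in \eqref{eq:tangent}, and different $\mu$ give different planes. By Lemma \ref{le:residual}, all but finitely many $\Sigma_\mu$ contain a base curve other than $\Gamma$. That curve determines $\mu^2=(y_2^2-y_1y_3)/x^2$. So $\M$ has infinitely many base curves, a contradiction.

\medskip\noindent\textsc{Step 3: plane curves.}
Note that $X$ contains no plane, since $\Cl X=\Z H$. If $\deg\Gamma\geq2$, let $\Pi$ be the plane of $\Gamma$.

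\smallskip\noindent\textsc{Case 3.1: $\Gamma$ is a line.}
On $\Gamma$ the partial derivatives of $F$ are binary cubics, not all zero, so $N\leq3$. If $N=3$ they are proportional, and one hyperplane $\Lambda$ is tangent to $X$ all along $\Gamma$. Apply Lemma \ref{le:residual} to the general planes through $\Gamma$ in $\Lambda$. If $N=0$, apply part (i) to the residual cubics in the general planes through $\Gamma$. Either way we get infinitely many base curves. Hence $N$ is $1$ or $2$.

\smallskip\noindent\textsc{Case 3.2: $X\cdot\Pi=2\Gamma$.}
Suppose that the conic $\Gamma$ is not special, so that one hyperplane $\Lambda$ is tangent to $X$ at two smooth points $p,p'\in\Gamma$. The line $pp'$ is not on $X$. So a general plane through it in $\Lambda$ cuts on $X$ a quartic curve that contains no base curve. This quartic has multiplicity at least two at $p$ and at $p'$. Intersecting it with $D$ gives $4n\geq4m$, a contradiction.

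\smallskip\noindent\textsc{Case 3.3: $\deg\Gamma\geq2$ and $\Gamma$ has coefficient one in $C=X\cdot\Pi$.}
Let $S$ be the section of $X$ by a general hyperplane through $\Pi$. It is smooth away from $C$, and at any finite set of smooth points of $X$ fixed in advance. In particular $S$ is normal, and we use Mumford's intersection numbers on it.

Let $c$ be the largest number such that $D|_S-cC$ is effective. This divisor is numerically $(n-c)H$, so $c\leq n<m$. It contains $\Gamma$ with coefficient at least $m-c>0$, and it omits some other component $\Delta$ of $C$, a line or a smooth conic. Hence
\[
(n-c)\deg\Delta\geq(m-c)(\Gamma\cdot\Delta)_S ,
\]
so $(\Gamma\cdot\Delta)_S<\deg\Delta$. Since $(\Gamma\cdot\Delta)_\Pi\geq2\deg\Delta$, we get a contradiction once we prove
\[
(\Gamma\cdot\Delta)_S\geq\tfrac12(\Gamma\cdot\Delta)_\Pi .
\]

We compare the contributions of each point $p\in\Gamma\cap\Delta$. If $X$ is smooth at $p$, so is $S$, and on both surfaces $p$ contributes the length of $\Gamma\cap\Delta$ at $p$.

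If $p$ is a node, blow it up and denote strict transforms by tildes. The plane $\Pi$ gives a line $l$ in the exceptional $\P^3$. The exceptional curve of $\tilde S$ is the section of a smooth quadric by a general plane through $l$. It is either a smooth conic $e$, or the union of $e=l$ and a second line through a general point of $l$. So $p\in S$ is a Du Val point of type $A$, and $e$ becomes a $(-2)$-curve on the minimal resolution $\pi$ of $S$. The curves $\tilde\Gamma$ and $\tilde\Delta$ meet the exceptional curve only at points of $e$ where that curve, and hence $\tilde S$, is smooth. Thus $\tilde\Delta\cdot e=1$ and $\tilde\Gamma\cdot e=r$, where $r=\mult_p\Gamma$.

If $k$ is the coefficient of $e$ in the effective divisor $\pi^*\Gamma$, then $0=\pi^*\Gamma\cdot e\geq r-2k$. Let $i$ be the length of $\tilde\Gamma\cap\tilde\Delta$ over $p$. The contribution of $p$ to $(\Gamma\cdot\Delta)_S=\pi^*\Gamma\cdot\tilde\Delta$ is at least $i+k\geq i+r/2$. Its contribution to $(\Gamma\cdot\Delta)_\Pi$ is $i+r$. This proves the inequality, and with it Theorems \ref{th:centres}, \ref{th:drop} and \ref{th:main}.
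\end{proof}

We end by showing that special conics cannot be dropped from Theorem \ref{th:centres}. This is not used above.

\begin{exa}\label{ex:conic}
Define $X$ by \eqref{eq:conic} with general $P_i$. By Bertini's theorem it is smooth away from the conic $\Gamma=(x_1=x_2=g=0)$. On $\Gamma$ it is singular at the five zeros of $\delta$. At such a zero $(s:t)$, take local coordinates $\delta$, $g$, $x'=sx_1+tx_2$ and $x_2$. The quadratic part of $F$ is $\delta x'+Q(g,x',x_2)$, and $Q(g,0,x_2)$ is non-degenerate because $P_5$ is general. So $X$ has five nodes. A nodal quartic with at most eight nodes is $\Q$-factorial \cite{Ch}.

On $X$, the $x_i$ have multiplicity one along $\Gamma$ and the $u_i$ have multiplicity at least two. So the forms $\alpha,\beta,\gamma$ of \eqref{eq:quad}, of degrees $6,7,8$, have multiplicities at least $6,7,8$. From $y_2(\alpha y_2+\beta)=-\gamma$ we see that $\alpha y_2+\beta$ has multiplicity at least $8$, and then that $\alpha$ has multiplicity at least $7$. Hence the pencil
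\[
\langle x_1\alpha,\ \alpha y_2+\beta\rangle
\]
has degree $7$ and multiplicity at least $8$ along $\Gamma$. By varying $P_3$ we can add arbitrary constant multiples of $x_1^6,x_1^7,x_1^8$ to $\alpha,\beta,\gamma$. So the locus $F=\alpha=\beta=0$, $x_1\ne0$ has dimension at most one, and the only possible fixed component is $(x_1=0)$. Removing it lowers degree and multiplicity equally. Therefore $\Gamma$ is maximal for a mobile pencil.

The exclusion of double conics in the proof of \cite[Theorem 18]{Me} uses only the inequality $m>n$, so it cannot be correct. It takes a member of the system to have an equation $x_2^kL_1+x_1^kL_2$, whereas restriction to $x_1=0$ gives only $x_2^kL_1+x_1L_2$.
\end{exa}

\end{document}
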